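\documentclass{article}
\usepackage{amsmath,amssymb}

\title{$A$-Hypergeometric Systems of Moderate Rank:\\
Integral Representations of Logarithmic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\QED{ Q.E.D. \par \bigbreak}
\def\CC{{\bf C}}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\QQ{{\bf Q}}
\def\cA{{\mathcal A}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

{\it Abstract}\/:
We prove that a $d$-dimensional lattice configuration of normalized volume $V$
is covered by $d+1$ translates of a subspace of dimension at most $\log_2 V$.
If its relations are spanned by quadratic ones, it is a Cayley configuration
of sets of dimension at most $\log_2 V$, and this bound is sharp.
Consequently, an $A$-hypergeometric function of rank $V$ is an integral with at most
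$\log_2 V$ Euler variables and at most $\log_2 V$ Barnes variables,
whatever the size of $A$.
A converse estimate characterizes the systems whose Pfaffian systems
have quasi-polynomial size.

\section{Introduction}

Throughout, $\cA \subset \ZZ^d$ is a set of $n$ points whose differences generate $\ZZ^d$.
We call it a {\it configuration}.
We write $A$ for the matrix with columns $\hat a=(1,a)$, $a\in\cA$,
and $V$ for $d!$ times the Euclidean volume of the convex hull of $\cA$.
Put $g(x,t)=\sum_{a\in\cA}x_a t^a$. The integral
\begin{equation}\label{eq:phi}
 \Phi(\alpha,\gamma;x)=\int_{\RR_{>0}^d} g(x,t)^{-\alpha}\,t^{\gamma}\,\frac{dt}{t}
\end{equation}
solves the $A$-hypergeometric system \cite{gkz}, \cite{gkz-euler}, \cite{bfp}.
For generic parameters this system has rank $V$ \cite{gkz}, \cite{adolphson}.
It is then equivalent to a Pfaffian system $\partial F/\partial x_a=P_a(x)F$
with $V\times V$ matrices $P_a$.

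Usually $V$ is exponential in $d$ or larger.
Hibi, Nishiyama, and Takayama \cite{hnt} constructed bases of these Pfaffian systems
and posed the problem of finding $A$-hypergeometric systems whose Pfaffian systems
have moderate size.
They gave one such class, consisting of the order polytopes of posets
that differ from a chain in boundedly many elements.
The purpose of this paper is to describe all such systems.

Two reasons for a small rank are classical.
First, $\cA$ may be a Cayley configuration of sets in $\ZZ^m$ with $m$ small.
The system is then solved by $m$-fold Euler integrals of products of powers of polynomials
\cite{gkz-euler}, \cite{matsubara}.
Second, $k=n-d-1$ may be small. There are then $k$-fold Mellin--Barnes integrals
\cite{beukers-mon}.
We show that a combination of these two is the only possible reason.

Configurations of small volume have been studied in several ways.
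Esterov and Gusev \cite{eg} classified those with $V\le 4$.
For each $V$ there are finitely many up to taking pyramids \cite{hkn},
but the lists appear to be unmanageable from $V=5$ on (see \cite[Section 1]{esterov}).
Haase, Nill, and Payne \cite{hnp} proved that a lattice polytope whose $h^*$-polynomial
has degree $s$ is a Cayley sum of polytopes of dimension at most $(s^2+19s-4)/2$.
The recent preprint \cite{cayley} proves that a nontrivial Cayley decomposition
exists once $d>2s$.
These theorems are governed by $s$, which can equal $V-1$.
In fact no theorem on Cayley decompositions alone can lower the dimension below $V-1$
in general (Example \ref{ex:both}).
A bound logarithmic in $V$ becomes possible when the simplex in a Cayley decomposition
is replaced by a configuration with a few relations.

Our main result is Theorem \ref{th:main}:
\begin{quote}
{\it There is a linear projection, with kernel of dimension at most $\log_2 V$,
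under which the image of $\cA$ has at most $d+1$ points.}
\end{quote}
When the relations of $\cA$ are spanned by quadratic ones,
the image is a unimodular simplex (Theorem \ref{th:quadratic}).
Theorem \ref{th:upper} is a converse. Together these results give
$$
 \max\{\Delta,\,2^{\kappa/2}\}\ \le\ V\ \le\ \Delta\,(n+1)^{2\kappa}.
$$
Here $\Delta$ is the largest absolute value of a maximal minor of $A$,
and $\kappa$ is the least total number of Euler and Barnes variables
that a projection can provide.
The integral itself is written down in Theorem \ref{th:integral}.

The proof intersects the projective toric variety of $\cA$ with one of its tangent spaces.
The intersection has high multiplicity at the point of tangency,
so it must have large dimension when the degree $V$ is small.
A valuation on it then produces the projection.
Tangent sections are a classical tool in projective geometry \cite{gh},
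and our use of valuations is that of Bergman \cite{bergman} and Bieri--Groves \cite{bg}.
The closest precedent we know is Ito's characterization of Cayley polytopes
by linear spaces lying on the toric variety \cite{ito}.

The problem comes from statistics.
The holonomic gradient method \cite{hgd} evaluates a normalizing constant
such as (\ref{eq:phi}) by solving its Pfaffian system, and it is practical
only when $V$ is not too large.
Our results say that in this range the normalizing constant is always an integral
of low dimension.
The same holds for the finite sums that normalize conditional distributions
of toric models, and Theorem \ref{th:sum} evaluates these sums for arbitrary weights.

\section{Reductions of a Configuration}\label{sec:red}

A {\it relation} of $\cA$ is a vector $u\in\ZZ^{\cA}$ with $\sum_a u_a\hat a=0$.
Its {\it degree} is the sum of its positive entries.
The relations form a lattice $L$.

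A {\it reduction} of $\cA$ is a linear subspace $U\subset\RR^d$ spanned by some of
the differences $a-b$ with $a,b\in\cA$.
The cosets of $U$ divide $\cA$ into nonempty {\it blocks} $B_1,\ldots,B_r$,
and $U$ is spanned by the differences inside the blocks.
The {\it type} of the reduction is the pair $(m,k)$ given by
$$
 m=\dim U,\qquad k=r-1-(d-m).
$$
The image of $\cA$ in $\RR^d/U$ consists of $r$ points that span this space affinely.
Hence $k$ is the dimension of the space of affine relations among them.

The reductions $U=\RR^d$ and $U=0$ have types $(d,0)$ and $(0,n-d-1)$.
If $k=0$, the image is a unimodular simplex in $\ZZ^d/(U\cap\ZZ^d)$.
An integral change of basis then turns the columns of $A$ into vectors
$({\bf e}_i,c_a)\in\ZZ^r\times\ZZ^m$, $a\in B_i$.
In other words, $\cA$ is a {\it Cayley configuration} of $r$ subsets of $\ZZ^m$.

We attach to $\cA$ the closed subset
$$
 Y=\Big\{\,t\in(\CC^*)^d \,:\, \sum_{a\in\cA}u_a t^a=0 \mbox{ for all } u\in L\,\Big\}.
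$$
It contains ${\bf 1}=(1,\ldots,1)$.
Geometrically, $Y$ is the intersection of the dense torus of the toric variety of $\cA$
with the embedded tangent space at ${\bf 1}$.
Let $d-\nu$ be the dimension of $Y$ at ${\bf 1}$.

We will use two standard facts.
\begin{enumerate}
\item[(a)] The isolated common zeros in $(\CC^*)^d$ of $d$ Laurent polynomials
with supports in $\cA$ have total multiplicity at most $V$ \cite{bernstein}.
\item[(b)] An isolated common zero of $d$ regular functions on a smooth $d$-dimensional
variety has multiplicity at least the product of their orders of vanishing there
\cite[Corollary 12.4]{fulton}.
\end{enumerate}

\begin{lemma}\label{lem:mult}
We have $2^{\nu}\le V$.
\end{lemma}

{\it Proof}\/.
Let $W_2$ be the complex span of the polynomials $\sum_a u_at^a$, $u\in L$.
The value of such a polynomial at ${\bf 1}$ is $\sum_a u_a=0$,
and its gradient there is $\sum_a u_a a=0$.
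So every element of $W_2$ vanishes to order at least $2$ at ${\bf 1}$.
Let $W_1$ be the span of the binomials $t^a-t^b$, $a,b\in\cA$.
Since the differences generate $\ZZ^d$, the only common zero of $W_1$ in the torus
is ${\bf 1}$.

We choose $h_1,\ldots,h_\nu\in W_2$ and $h_{\nu+1},\ldots,h_d\in W_1$ one at a time,
so that every irreducible component of $\{h_1=\cdots=h_j=0\}$ through ${\bf 1}$
has dimension $d-j$.
Suppose that $h_1,\ldots,h_j$ have been chosen.
If $j<\nu$, none of these components lies in $Y$, because $d-j>d-\nu$.
A general element of $W_2$ vanishes identically on none of them,
and we take it as $h_{j+1}$.
If $\nu\le j<d$, the components have positive dimension,
so a general element of $W_1$ has the same property.

Now ${\bf 1}$ is an isolated common zero of $h_1,\ldots,h_d$.
Its multiplicity is at least $2^\nu$ by (b) and at most $V$ by (a).
\QED

\begin{lemma}\label{lem:val}
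There is a homomorphism $w:\ZZ^d\to\RR$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] The kernel of $w$ has rank at most $\nu$.
\item[{\rm (ii)}] For every nonzero $u\in L$, the minimum of $w$ on
$\{a\in\cA : u_a\ne0\}$ is attained at two or more points.
\end{enumerate}
\end{lemma}

{\it Proof}\/.
Let $K$ be the function field of an irreducible component of $Y$
of dimension $\delta=d-\nu$.
It is generated by $t_1,\ldots,t_d$.
After renumbering, $t_1,\ldots,t_\delta$ is a transcendence basis of $K$ over $\CC$.
Take real numbers $\omega_1,\ldots,\omega_\delta$ that are linearly independent over $\QQ$.
Assign to a nonzero polynomial in $t_1,\ldots,t_\delta$ the least $\omega$-weight
of its monomials. This defines a valuation of $\CC(t_1,\ldots,t_\delta)$
that is trivial on $\CC$.
It extends to a real-valued valuation $v$ of the finite extension $K$.

Put $w(a)=v(t^a)$ for $a\in\ZZ^d$.
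The image of $w$ contains $\omega_1,\ldots,\omega_\delta$, which gives (i).
For $u\in L$ we have $\sum_a u_at^a=0$ in $K$.
A sum with a unique term of least valuation is nonzero, which gives (ii).
\QED

\begin{theorem}\label{th:main}
Every configuration of normalized volume $V$ has a reduction of type $(m,k)$ with
$$
 k\le m\le\log_2 V,
$$
such that any set containing one point from each block is affinely independent.
In particular, there are at most $d+1$ blocks.
\end{theorem}

{\it Proof}\/.
Take $w$ as in Lemma \ref{lem:val}.
Let $U$ be spanned by the differences $a-b$ with $a,b\in\cA$ and $w(a)=w(b)$.
Then $m\le\nu\le\log_2V$ by Lemma \ref{lem:val} (i) and Lemma \ref{lem:mult}.

Every element of $U\cap\ZZ^d$ has a positive multiple in $\ker w$,
so it lies in $\ker w$ itself.
Therefore the blocks are exactly the level sets of $w$ on $\cA$.
On a set containing one point from each block, $w$ is injective.
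By Lemma \ref{lem:val} (ii), such a set supports no nonzero relation,
so it is affinely independent.
Thus $r\le d+1$, which is the inequality $k\le m$.
\QED

The covering statement also holds for the lattice points of any lattice polytope.
Indeed, passing to the lattice generated by their differences
does not increase the normalized volume.

When the relations have low degree, $k$ can be made zero.

\begin{theorem}\label{th:quadratic}
If $L\otimes\QQ$ is spanned by relations of degree $2$, then $\cA$ is a Cayley
configuration of subsets of $\ZZ^m$ with $m\le\log_2V$.
If it is spanned by relations of degree at most $s$,
the same holds with $m\le(2s-1)\log_2V$.
\end{theorem}

{\it Proof}\/.
For a reduction $U$ and $u\in L\otimes\QQ$, let $\bar u\in\QQ^r$ be the vector
of block sums $\sum_{a\in B_i}u_a$.
It is an affine relation among the images of the blocks.
Every rational affine relation $z$ among these images arises in this way.
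To see this, pick $b_i\in B_i$.
Then $\sum_i z_i\hat b_i$ is a rational vector in $\{0\}\times U$,
so it is a rational combination of differences $\hat a-\hat b$ inside blocks.
Subtracting this combination gives $u$ with $\bar u=z$.
Hence $k$ is the rank of the map $u\mapsto\bar u$.

Let $U$ be the reduction constructed in Theorem \ref{th:main}.
A relation of degree $2$ has the form $a+b=a'+b'$ with $\{a,b\}\cap\{a',b'\}=\emptyset$.
We may assume that $w(a)$ is the least of the four values of $w$.
By Lemma \ref{lem:val} (ii), a point other than $a$ has the same value.
We also have $w(a)+w(b)=w(a')+w(b')$.
If the second point is $b$, all four values are equal.
Otherwise we may assume that it is $a'$, and then $w(b)=w(b')$.
In both cases the block sums of the relation vanish.
This proves the first assertion.

For the second, choose relations $u^{(1)},\ldots,u^{(k)}$ of degree at most $s$
whose vectors of block sums are linearly independent.
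The support of each is an affinely dependent set of at most $2s$ points,
so its differences span a space of dimension at most $2s-2$.
Add these $k$ spaces to $U$. The resulting reduction $U'$ satisfies
$$
 \dim U'\le m+(2s-2)k\le(2s-1)\log_2V .
$$
Each $u^{(j)}$ is supported in one block of $U'$, so its block sums for $U'$ vanish.
Every relation differs from a rational combination of the $u^{(j)}$ by one
whose block sums vanish for $U$, and hence for $U'$.
So $U'$ has type $(\dim U',0)$.
\QED

\begin{example}\rm \label{ex:veronese}
Let $\cA=S+S$ with $S=\{0,{\bf e}_1,\ldots,{\bf e}_d\}$.
This is the support of a generic polynomial of degree $2$.
Its relations are spanned by quadratic ones, and $V=2^d$.
For a reduction of type $(m,k)$, the image of $S$ contains $d-m+1$ affinely independent
points, and their pairwise sums are distinct. Hence
$$
 r\ge\binom{d-m+2}{2},\qquad k\ge\binom{d-m+1}{2}\ge d-m .
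$$
Thus $k=0$ forces $m=d=\log_2V$, so the first bound of Theorem \ref{th:quadratic}
is attained.
Moreover, $k\le\log_2V$ forces $m\ge d-\sqrt{2d}$,
so $\log_2V$ in Theorem \ref{th:main} cannot be replaced by a smaller multiple of it.
Every reduction has $m+k\ge\log_2V$.
\end{example}

\begin{example}\rm \label{ex:both}
Both $m$ and $k$ are needed.
The configuration of ${}_pF_{p-1}$ consists of $2p$ points of $\ZZ^{2p-2}$
with the single relation $a_1+\cdots+a_p=a'_1+\cdots+a'_p$.
It has $V=p$ and a reduction of type $(0,1)$.
If $k=0$, the block sums of the relation vanish.
Then there are at most $p$ blocks, and $m\ge p-1=V-1$.

The configuration of Lauricella's $F_D$ is the product of a segment
and a $(p-1)$-simplex.
It has $V=p$ and a reduction of type $(1,0)$, whereas $m=0$ gives $k=V-1$.

The join of these two configurations has $V=p^2$ and a reduction of type $(1,1)$.
Each of its reductions with $m=0$ or $k=0$ has $m+k\ge\sqrt V-1$.
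\end{example}

\section{Rank of the Pfaffian System}\label{sec:rank}

We next bound the rank in terms of a reduction.
Recall that $\Delta$ is the largest absolute value of a maximal minor of $A$.
It is the largest normalized volume of a simplex with vertices in $\cA$, so $\Delta\le V$.

\begin{theorem}\label{th:upper}
If $\cA$ has a reduction of type $(m,k)$, then $V\le\Delta\,n^{2m}(n+1)^k$.
\end{theorem}

{\it Proof}\/.
Choose generic heights $\omega:\cA\to\RR$.
It is enough to show that the corresponding regular triangulation
has at most $n^{2m}(n+1)^k$ maximal simplices.
The vertex set $\sigma$ of such a simplex is the set where $\omega+\psi$
attains its minimum on $\cA$, for some linear form $\psi$ on $\RR^d$.

Let $S_i$ be the set where $\omega+\psi$ attains its minimum on the block $B_i$.
The sets $S_i$ are determined by the signs of
$$
 \omega(a)-\omega(b)+\psi(a-b),\qquad a,b \mbox{ in the same block}.
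$$
These are at most $M=\binom n2$ affine functions of the restriction $\psi|_U$,
which ranges over a space of dimension $m$.
Let $F(M,m)$ be the largest number of sign vectors that $M$ affine functions
on $\RR^m$ can have.
Adding one function at a time gives $F(M,m)\le F(M-1,m)+2F(M-1,m-1)$,
and so $F(M,m)\le(2M+1)^m\le n^{2m}$.

Let $I$ index the blocks that meet $\sigma$. Then $\sigma=\bigcup_{i\in I}S_i$.
The image of $\sigma$ spans $\RR^d/U$ affinely, so $|I|\ge d-m+1=r-k$.
There are at most $\sum_{j\le k}\binom rj\le(n+1)^k$ such sets $I$.
\QED

Let $\kappa$ denote the minimum of $m+k$ over all reductions of $\cA$.
Theorems \ref{th:main} and \ref{th:upper} give the following characterization.
Here {\it quasi-polynomial} means bounded by $\exp((\log n)^{O(1)})$.

\begin{corollary}\label{cor:size}
For every configuration,
$$
 \max\{\Delta,\,2^{\kappa/2}\}\le V\le\Delta\,(n+1)^{2\kappa}.
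$$
Hence a family of $A$-hypergeometric systems with generic parameters
has Pfaffian systems of quasi-polynomial size if and only if
$\Delta$ is quasi-polynomial and $\kappa\le(\log n)^{O(1)}$.
Polynomial size implies $\kappa=O(\log n)$.
Conversely, the size is polynomial if $\kappa$ is bounded and $\Delta$ is polynomial.
\end{corollary}

\begin{example}\rm
Let $\cA$ be the vertex set of the order polytope of a poset $P$ with $d$ elements.
Then $V$ is the number of linear extensions of $P$ \cite{stanley},
and $L$ is generated in degree $2$ \cite{hibi}.
For a chain $C\subset P$, the span of the vectors ${\bf e}_p$, $p\notin C$,
is a reduction of type $(d-|C|,0)$.
Its blocks sort the poset ideals by their intersections with $C$.
So $\kappa$ is bounded on each class of polynomial growth found in \cite[Theorem 5]{hnt}.
\end{example}

\begin{example}\rm
Neither side of Corollary \ref{cor:size} can be improved beyond a constant factor
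in the exponent.
Example \ref{ex:veronese} has $V=2^\kappa$.
The Aomoto--Gel'fand system comes from the product of an $m$-simplex and an $N$-simplex.
It has $\Delta=1$, $\kappa\le m$, and $V=\binom{N+m}{m}$,
which has order $n^m$ when $m$ is fixed.
\end{example}

\section{Euler--Barnes Integrals}\label{sec:int}

We now translate a reduction into an integral representation.
Fix a reduction $U$ of type $(m,k)$, points $b_i\in B_i$,
and a basis $\varepsilon_1,\ldots,\varepsilon_m$ of $U\cap\ZZ^d$.
For $a\in B_i$, write $a=b_i+\sum_l c_{al}\varepsilon_l$ with $c_a\in\ZZ^m$.
Each block gives a Laurent polynomial in $m$ variables,
$$
 f_i(x,\tau)=\sum_{a\in B_i}x_a\tau^{c_a},\qquad i=1,\ldots,r .
$$
Put $\tilde a=({\bf e}_i,c_a)\in\ZZ^{r+m}$ for $a\in B_i$.
These vectors span $\RR^{r+m}$, because $c_{b_i}=0$ and the $c_a$ span $\RR^m$.
The linear map
$$
 \pi:\ZZ^{r+m}\to\ZZ^{d+1},\qquad
 \pi(\lambda,\mu)=\sum_{i=1}^r\lambda_i\hat b_i+\sum_{l=1}^m\mu_l\,(0,\varepsilon_l)
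$$
sends $\tilde a$ to $\hat a$, so it is surjective.
Its kernel has rank $r+m-d-1=k$. Let $v_1,\ldots,v_k$ be a basis of the kernel.
Note that a vector of the kernel is determined by its $\lambda$-part.

Let $x_a>0$ for all $a$.
Let $\beta=(\alpha,\gamma)\in\CC^{d+1}$ have real part in the interior of the cone
spanned by the $\hat a$.
Then we can write $\beta=\sum_a\rho_a\hat a$ with ${\rm Re}\,\rho_a>0$ for all $a$.
Define affine functions of $s\in\CC^k$ by
$$
 (\lambda(s),\mu(s))=\sum_{a\in\cA}\rho_a\tilde a+\sum_{j=1}^k s_jv_j .
$$

\begin{theorem}\label{th:integral}
With this notation,
\begin{equation}\label{eq:eb}
\begin{split}
 \Gamma(\alpha)\,\Phi(\alpha,\gamma;x)
 ={}&\frac{1}{(2\pi\sqrt{-1})^k}\int_{(\sqrt{-1}\,\RR)^k}\int_{\RR_{>0}^m}\\
 &\qquad\prod_{i=1}^r\Gamma(\lambda_i(s))\,f_i(x,\tau)^{-\lambda_i(s)}
 \cdot\tau^{\mu(s)}\,\frac{d\tau}{\tau}\,ds,
\end{split}
\end{equation}
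and the integral converges absolutely.
For every configuration one can take $k\le m\le\log_2V$.
If the relations are spanned by quadratic ones, one can also take $k=0$.
\end{theorem}

{\it Proof}\/.
Each function $\varphi_a(y)=\exp(\rho_ay-x_ae^y)$ is a Schwartz function on $\RR$.
Since the $\tilde a$ span $\RR^{r+m}$, the product
$$
 G(\xi)=\prod_{a\in\cA}\varphi_a(\langle\tilde a,\xi\rangle)
$$
is a Schwartz function on $\RR^{r+m}$.
Choose $v'_0,\ldots,v'_d\in\ZZ^{r+m}$ that $\pi$ maps to the standard basis.
Together with the $v_j$ they form a basis of $\ZZ^{r+m}$.
So the coordinates $\zeta_j=\langle v_j,\xi\rangle$ and $\eta_l=\langle v'_l,\xi\rangle$
satisfy $d\xi=d\zeta\,d\eta$.
Put $H(\zeta)=\int G\,d\eta$, a Schwartz function on $\RR^k$.

On the subspace $\zeta=0$ we have $\langle\tilde a,\xi\rangle=\langle\hat a,\eta\rangle$.
Substituting $\eta=(\log z_0,\log t)$, we get
$$
 H(0)=\int_{\RR_{>0}^{d+1}} e^{-z_0g(x,t)}z_0^{\alpha}\,t^\gamma\,
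 \frac{dz_0}{z_0}\frac{dt}{t}=\Gamma(\alpha)\,\Phi(\alpha,\gamma;x).
$$
For purely imaginary $s$ we have
${\rm Re}\,\lambda_i(s)=\sum_{a\in B_i}{\rm Re}\,\rho_a>0$.
Substituting $\xi=(\log z,\log\tau)$ and integrating over $z$, we get
\begin{align*}
 \int_{\RR^k}H(\zeta)e^{\langle s,\zeta\rangle}d\zeta
 &=\int_{\RR_{>0}^{r+m}} e^{-\sum_i z_if_i(x,\tau)}z^{\lambda(s)}\tau^{\mu(s)}
   \frac{dz}{z}\frac{d\tau}{\tau}\\
 &=\int_{\RR_{>0}^m}\prod_{i=1}^r\Gamma(\lambda_i(s))f_i^{-\lambda_i(s)}
   \cdot\tau^{\mu(s)}\frac{d\tau}{\tau}.
\end{align*}
Fourier inversion at $\zeta=0$ gives (\ref{eq:eb}).

The absolute value of $\tau^{\mu(s)}\prod_if_i^{-\lambda_i(s)}$ does not depend on $s$.
It is integrable in $\tau$, by the last computation with $s=0$
and ${\rm Re}\,\rho_a$ in place of $\rho_a$.
Since $s\mapsto\lambda(s)$ is injective, Stirling's formula shows that
$\prod_i\Gamma(\lambda_i(s))$ decays exponentially.
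Hence the convergence is absolute.
The bounds on $m$ and $k$ are those of Theorems \ref{th:main} and \ref{th:quadratic}.
\QED

\begin{remark}\rm
Formula (\ref{eq:eb}) accounts for the whole system.
Its left side is the Laplace transform of a nonzero measure, so it is a nonzero solution.
For nonresonant $\beta$ the monodromy is irreducible \cite{gkz-euler}, \cite{beukers-irr},
so the analytic continuations of this solution span all solutions.
Integer shifts of a nonresonant parameter give equivalent systems \cite{beukers-irr},
so the condition on ${\rm Re}\,\beta$ excludes no such system.
For a basis $u_1,\ldots,u_V$ of the Pfaffian system as in \cite[Theorem 1]{hnt},
the components $u_j\bullet\Phi$ are obtained by applying $u_j$ to the integrand
of (\ref{eq:eb}).
\end{remark}

\begin{remark}\rm
Confluent systems are covered as well.
Let $\cA'\subset\ZZ^d\setminus\{0\}$ generate $\ZZ^d$, and let $g$ have support $\cA'$.
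Consider $\int_{\RR_{>0}^d}e^{-g(x,t)}t^\gamma\,dt/t$, with ${\rm Re}\,\gamma$
in the interior of the cone spanned by $\cA'$.
The generic rank of its system is the volume $V$ of $\cA'\cup\{0\}$ \cite{adolphson}.
Apply Theorem \ref{th:main} to $\cA'\cup\{0\}$, and take $b_1=0$.
Drop the point $0$ and the coordinate $\lambda_1$, and use the map
$\pi(\lambda,\mu)=\sum_{i\ge2}\lambda_ib_i+\sum_l\mu_l\varepsilon_l$ onto $\ZZ^d$.
Its kernel again has rank $k$.
The same proof expresses the integral as the right side of (\ref{eq:eb}),
with $e^{-f_1}$ in place of $\Gamma(\lambda_1)f_1^{-\lambda_1}$.
\end{remark}

\begin{example}\rm
The bouquet of $q$ squares in \cite[Section 6]{hnt} consists of the points
$0$, ${\bf e}_j$, ${\bf e}'_j$, ${\bf e}_j+{\bf e}'_j$ $(1\le j\le q)$ of $\ZZ^{2q}$.
It has $V=2^q$.
The span of the ${\bf e}'_j$ is a reduction of type $(q,0)$, with blocks
$\{0,{\bf e}'_1,\ldots,{\bf e}'_q\}$ and $\{{\bf e}_j,{\bf e}_j+{\bf e}'_j\}$.
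The integrand of (\ref{eq:eb}) is then the classical Euler integrand
of Lauricella's $F_A$, in exactly $\log_2V$ variables.
\end{example}

\section{$A$-hypergeometric Polynomials}\label{sec:sum}

Let $\beta\in\ZZ^{d+1}$ have first coordinate $N\ge0$.
Let $p_a(j)$, for $a\in\cA$ and $0\le j\le N$, be elements of a commutative semiring.
We consider the sum
$$
 Z(\beta)=\sum_{u\in\ZZ_{\ge0}^{\cA},\ Au=\beta}\ \prod_{a\in\cA}p_a(u_a).
$$
For $p_a(j)=x_a^j/j!$ this is the $A$-hypergeometric polynomial.
It normalizes the conditional distribution of a toric model with sample size $N$ \cite{tkt}.
For $p_a(j)=1$ it counts the tables with the given sufficient statistic.
Over the $(\min,+)$ semiring it solves an integer program with any separable cost.

A reduction makes these sums accessible to dynamic programming,
in the manner used by Cunningham and Geelen for matrices of small branch-width \cite{cg}.

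\begin{theorem}\label{th:sum}
Given a reduction of type $(m,k)$, the sum $Z(\beta)$ can be computed with
$O\big(nV(2N+1)^{m+k+2}\big)$ semiring operations.
A reduction with $k\le m\le\log_2V$ can be found in time $n^{2\log_2V}$
times a polynomial in the size of $A$.
In particular, $Z(\beta)$ is computable with quasi-polynomially many operations
whenever $V$ and $N$ are quasi-polynomial in $n$.
\end{theorem}

{\it Proof}\/.
We keep the notation of Section \ref{sec:int}.
Group the terms of $Z(\beta)$ by the vector
$(\lambda,\mu)=\sum_au_a\tilde a\in\pi^{-1}(\beta)$.
This vector is determined by $\lambda$, which lies in $\{0,\ldots,N\}^r$
and in an affine space of dimension $k$.
Some $k$ coordinates of $\lambda$ determine the others.
So there are at most $(N+1)^k$ groups, and they can be listed.

Fix one group, and choose the values $u_a$ one at a time, block after block.
It is enough to record two quantities:
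the sum of the values chosen in the current block,
which must equal $\lambda_i$ at the end of $B_i$,
and the partial sum $\sum u_ac_a\in\ZZ^m$, which must finally equal $\mu$.
The first has at most $N+1$ values.

To bound the second, choose $m$ of the vectors $c_a$ whose determinant
has the largest absolute value $D$.
By Cramer's rule, every $c_a$ has coordinates in $[-1,1]$ with respect to them.
The partial sums therefore have coordinates in $[-N,N]$,
and there are at most $D(2N+1)^m$ such lattice points.
We claim that $D\le V$.
Extend the $m$ corresponding differences $a-b_i$ by $d-m$ differences $b_i-b_j$
that are independent modulo $U$.
The determinant of these $d$ vectors is a nonzero integer multiple of $D$.
Its absolute value is the normalized mixed volume of $d$ segments
in the convex hull of $\cA$, which is at most $V$ by monotonicity.

Thus each of the $n$ steps has at most $(N+1)V(2N+1)^m$ states,
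and each state has at most $N+1$ successors.
This proves the first assertion.

For the second, try all sets of $m=0,1,2,\ldots$ linearly independent differences
until their span has at most $d+1$ blocks.
By Theorem \ref{th:main} this happens for some $m\le\log_2V$,
and $r\le d+1$ gives $k\le m$.
\QED

\begin{remark}\rm
We have proved $\kappa\le2\log_2V$ for all configurations,
and $\kappa\le\log_2V$ when the relations are spanned by quadratic ones.
Example \ref{ex:veronese} has $\kappa=\log_2V$.
We do not know whether $\kappa\le\log_2V$ always holds,
or whether the reduction of Theorem \ref{th:main} can be found in time polynomial
in $V$ and the size of $A$.
\end{remark}

\end{document}
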